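# A short proof of boundary reconstruction in isotropic elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Hoop, Nakamura and Zhai proved that the Lamé moduli, the density and all their derivatives at the boundary can be reconstructed from the local dynamical Dirichlet-to-Neumann map on any time interval. We prove this with three explicit plane waves and one weighted energy estimate. The proof uses no pseudodifferential operators, matrix factorization or higher-order asymptotic solutions. It gives a single formula for the normal derivatives of every positive order.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary and outer unit normal $\nu$. A *medium* is a triple $c=(\lambda,\mu,\rho)\in C^\infty(\overline\Omega;\mathbb R^3)$ with
$$\mu>0,\qquad \lambda+2\mu>0,\qquad \rho>0\qquad\text{on }\overline\Omega. \tag{1}$$
Put $\varepsilon(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$, $\sigma(u)=\lambda(\operatorname{div}u)I+2\mu\varepsilon(u)$ and $Lu=\operatorname{div}\sigma(u)$. The Dirichlet-to-Neumann map is $\Lambda_TF=\sigma(u)\nu|_{\partial\Omega\times(0,T)}$, where
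$$\rho u_{tt}=Lu\ \text{ in }\Omega\times(0,T),\qquad u|_{\partial\Omega\times(0,T)}=F,\qquad u|_{t=0}=u_t|_{t=0}=0. \tag{2}$$
We extend it to complex data by linearity. Dot products are bilinear.

**Theorem 1** ([6, Theorem 1.1 and Remark 1.2]). *Let $T>0$, and let $\Gamma\subset\partial\Omega$ be relatively open. The restrictions of $\Lambda_TF$ to $\Gamma\times(0,T)$, for $F\in C_c^\infty(\Gamma\times(0,T);\mathbb C^3)$, determine $\lambda,\mu,\rho$ and all their derivatives on $\Gamma$ by an explicit procedure.*

### Previous results

Rachele [13] proved uniqueness using high-frequency asymptotic solutions. De Hoop, Nakamura and Zhai [6] gave the reconstruction. They take a finite-time Laplace transform and factor the resulting system in the semiclassical pseudodifferential calculus. They then compute the matrix principal symbol of the boundary map and treat the lower-order symbols through a recursion of matrix equations. Symbol methods have also been used for reflection operators at interfaces [3] and for the static system [14].

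A second method tests the boundary map on concentrated oscillating data. It was developed for the conductivity equation in [4, 8, 9, 12]. Lin and Nakamura [10] applied it to static elasticity, using the Stroh formalism and approximate solutions whose number of terms grows with the order of the derivative sought.

Two recent papers are related but do not contain Theorem 1. Ilmavirta, Salo, Schlüter and Windisch [7] determine boundary values, without normal derivatives, for generic anisotropic media. Diao, Dong, Durdiev and Zhou [5] recover boundary derivatives from fixed-frequency data by boundary-layer constructions, and prove interior uniqueness. Their time-domain theorem requires the whole boundary, a sufficiently large $T$, and $3\lambda+2\mu>0$.

### What is new

Our contribution is the proof, together with the formulas of Theorem 2. Two observations remove the main work in the earlier arguments.

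1. **The coupling of pressure and shear waves can be avoided.** Two horizontally polarized shear waves and one normally incident pressure wave separate the three unknowns at every order. In a homogeneous half-space, each is a scalar exponential times a fixed coordinate vector. No matrix factorization or Stroh eigenproblem arises.
2. **The leading term suffices at every order.** The plane wave approximates the true solution only with relative error $O(\tau^{-1/2})$, where $\tau$ is the Laplace parameter. But this bound holds with an exponential weight, so the error is confined to the same boundary layer as the wave. A coefficient vanishing to order $k$ at the boundary therefore gains a factor $\tau^{-k}$ against both. No expansion to higher order is needed.

The remaining ideas are borrowed. The finite-time Laplace transform is used as in [6], where it is credited to Ikehata. The use of decaying solutions to detect boundary derivatives goes back to Kohn and Vogelius [9]. Comparison with a truncated Taylor series is as in [8, 10, 12]. Identity (12) is Alessandrini's [2], and the weighted estimate follows Agmon's method [1]. The only results we quote are the two textbook facts stated at the start of Section 3.

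## 2. The reconstruction formulas

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\pi(x)$ be the boundary point nearest to $x$. Both are smooth in $\overline\Omega$ near $\partial\Omega$. Write $\partial_n^k$ for the $k$-th derivative along the inward normal line.

Fix $p\in\Gamma$, and choose Cartesian coordinates in which $p=0$ and the inward normal at $p$ is $e_3$. Fix real cutoffs $\eta\in C_c^\infty(\{x\in\mathbb R^3:|x|<1\})$ and $\chi\in C_c^\infty(0,T/2)$ with
$$\int_{\mathbb R^2}\eta(y,0)^2\,dy=1,\qquad \chi\ge0,\qquad \int\chi\,dt=1.$$
For $\tau>0$ we have $\hat\chi(\tau):=\int_0^Te^{-\tau t}\chi\,dt\ge e^{-\tau T/2}$.

We use three probes.

| $j$ | polarization $a_j$ | tangential frequency $\xi_j$ | modulus $m_j$ |
|---|---|---|---|
| 1 | $e_2$ | $0$ | $\mu$ |
| 2 | $e_2$ | $1$ | $\mu$ |
| 3 | $e_3$ | $0$ | $\lambda+2\mu$ |

Their boundary values and measured responses are
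$$f_j=\eta(\sqrt\tau\,x)\,e^{i\tau\xi_jx_1}a_j\big|_{\partial\Omega},\qquad
M_j(\tau)=\frac1{\hat\chi(\tau)}\int_0^T\!\!\int_{\partial\Omega}e^{-\tau t}\,\Lambda_T(\chi f_j)\cdot\overline{f_j}\,dS\,dt .$$
For large $\tau$, $f_j$ is supported in $\Gamma$, so $M_j(\tau)$ is known from the data.

For any smooth real triple $c=(\lambda,\mu,\rho)$, not necessarily satisfying (1), define the Hermitian form
$$B_c(u,w)=\int_\Omega\Big(\lambda\operatorname{div}u\,\overline{\operatorname{div}w}+2\mu\,\varepsilon(u):\overline{\varepsilon(w)}+\tau^2\rho\,u\cdot\overline w\Big)dx .$$
It depends linearly on $c$. For a medium $c$ and large $\tau$, put
$$E_j(c,\tau)=\min\{B_c(g,g):\ g\in H^1(\Omega;\mathbb C^3),\ g|_{\partial\Omega}=f_j\}.$$
The minimum exists by (5) below.

For $k\ge1$, define the *reference medium*
$$\tilde c=\theta\sum_{l<k}\frac{d^{\,l}}{l!}\,(\partial_n^lc)\circ\pi+(1-\theta)\,c(p). \tag{3}$$
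Here $0\le\theta\le1$ is a smooth cutoff equal to $1$ near $p$. Its support is chosen so small that, on it, $\pi$ takes values in $\Gamma$ and the sum satisfies (1). Since the conditions (1) are convex, $\tilde c$ is a medium. It involves only the normal derivatives of $c$ on $\Gamma$ of order less than $k$.

**Theorem 2.** *Let $\beta_j=\sqrt{\xi_j^2+\rho(p)/m_j(p)}$. The following limits exist, and the identities hold at $p$.*

*(a) We have $Z_j:=\lim_{\tau\to\infty}M_j(\tau)=m_j\beta_j$. Hence*
$$\mu=\sqrt{Z_2^2-Z_1^2},\qquad \rho=\frac{Z_1^2}{\mu},\qquad \lambda+2\mu=\frac{Z_3^2}{\rho}.$$

*(b) For $k\ge1$ and $\tilde c$ as in (3), we have*
$$D_j:=(2\beta_j)^{k+1}\lim_{\tau\to\infty}\tau^k\big(M_j(\tau)-E_j(\tilde c,\tau)\big)=(\xi_j^2+\beta_j^2)\,\partial_n^km_j+\partial_n^k\rho .$$
*Hence*
$$\partial_n^k\mu=\frac{D_2-D_1}{2},\qquad \partial_n^k\rho=D_1-\beta_1^2\,\partial_n^k\mu,\qquad \partial_n^k(\lambda+2\mu)=\frac{D_3-\partial_n^k\rho}{\beta_3^2}.$$

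**Theorem 2 implies Theorem 1.** Part (a) gives $c$, and hence the $\beta_j$, at every point of $\Gamma$. Suppose the normal derivatives of order less than $k$ are known on $\Gamma$. Then $\tilde c$ and $E_j(\tilde c,\tau)$ are known for each $p\in\Gamma$, and (b) gives $\partial_n^kc$ on $\Gamma$. Tangential differentiation and the chain rule in the coordinates $(\pi,d)$ give all other derivatives. $\square$

The reference term $E_j(\tilde c,\tau)$ is the minimum of a known quadratic functional. The appendix, which is not needed for the proof, shows how to evaluate it to sufficient accuracy without solving a partial differential equation.

## 3. Proof of Theorem 2

Fix a probe, drop the index $j$, and write $E(c)$ for $E_j(c,\tau)$. Throughout, $\tau$ is large and constants are independent of $\tau$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and set
$$P_c=\tau^2\rho-L,\qquad [u]=\big(|\nabla u|^2+\tau^2|u|^2\big)^{1/2}.$$
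The integrand of $B_c(u,w)$ is bounded pointwise by $C|c|\,[u]\,[w]$. Green's formula reads
$$B_c(u,w)=\int_\Omega P_cu\cdot\overline w\,dx+\int_{\partial\Omega}\sigma(u)\nu\cdot\overline w\,dS .$$

The principal symbol of $-L$ at a unit covector has eigenvalues $\mu,\mu,\lambda+2\mu$. Thus $-L$ is strongly elliptic by (1), and the following two standard facts apply.

**Gårding's inequality** [11, Chapter 4]. There is $\kappa>0$ such that, for large $\tau$,
$$B_c(w,w)\ge\kappa\,\|[w]\|^2\qquad\text{for all }w\in H_0^1. \tag{4}$$
By the Lax–Milgram lemma, there is then a unique $U_c\in H^1$ with trace $f$ that is $B_c$-orthogonal to $H_0^1$. By orthogonality, $U_c$ is the minimizer defining $E(c)$, and every $g\in H^1$ with trace $f$ satisfies
$$B_c(g,U_c)=B_c(U_c,g)=E(c),\qquad B_c(g,g)=E(c)+B_c(g-U_c,g-U_c). \tag{5}$$

**Well-posedness of the wave equation** [15, §§29–30]. If $F$ is smooth and vanishes near $t=0$, then (2) has a unique smooth solution. If $\rho z_{tt}-Lz=G$ with zero initial and boundary values, then
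$$\|z(T)\|+\|z_t(T)\|\le C\|G\|_{L^2(\Omega\times(0,T))}. \tag{6}$$

### Step 1. The plane wave

Define
$$v=\eta(\sqrt\tau\,x)\,e^{\tau(i\xi x_1-\beta d(x))}a,\qquad \zeta=i\xi e_1-\beta e_3,\qquad \omega=e^{-\beta\tau d}\,\mathbf 1_{\{|x|\le\tau^{-1/2}\}}.$$
The function $v$ has trace $f$, and it depends on the medium only through $c(0)$. On its support, $\nabla d=e_3+O(\tau^{-1/2})$. Each derivative of the cutoff costs only a factor $\tau^{1/2}$, so
$$\partial^\alpha v=\tau^{|\alpha|}\big(\zeta^\alpha v+O(\tau^{-1/2}\omega)\big),\qquad|\alpha|\le2. \tag{7}$$
Also $c=c(0)+O(\tau^{-1/2})$ on the support. Therefore, with coefficients evaluated at $0$,
$$P_cv=\tau^2\big(\rho v-\mu(\zeta\cdot\zeta)v-(\lambda+\mu)(\zeta\cdot v)\zeta\big)+O(\tau^{3/2}\omega).$$
For probes 1 and 2 we have $\zeta\cdot a=0$, and for probe 3 we have $\zeta=-\beta a$. In each case the expression in parentheses equals $(\rho-m\,\zeta\cdot\zeta)v$. This vanishes, because $\zeta\cdot\zeta=\beta^2-\xi^2=\rho/m$. Hence
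$$[v]\le C\tau\omega,\qquad |P_cv|\le C\tau^{3/2}\omega. \tag{8}$$

To integrate, use the variables $y=\sqrt\tau\,(x_1,x_2)$ and $s=\tau d$. On the support of $\omega$ we have $|y|\le1$ and $\tau^2dx=(1+O(\tau^{-1/2}))\,dy\,ds$. Since $x_3=d+O(|x|^2)$, we have $\sqrt\tau\,x\to(y,0)$ for fixed $(y,s)$. This change of variables and dominated convergence give, for each $k\ge0$,
$$\|e^{\beta\tau d/2}\omega\|\le\frac C\tau,\qquad
\tau^2\!\int_\Omega\frac{(\tau d)^k}{k!}|v|^2dx\ \longrightarrow\ \int_0^\infty\frac{s^k}{k!}e^{-2\beta s}ds=\frac1{(2\beta)^{k+1}}. \tag{9}$$

**Lemma 3.** *Let $k\ge0$. Let $q=(\lambda_q,\mu_q,\rho_q)$ be a smooth real triple whose normal derivatives of order less than $k$ vanish on $\partial\Omega$ near $0$. Let $m_q$ be $\mu_q$ or $\lambda_q+2\mu_q$, according to the probe. Then*
$$\lim_{\tau\to\infty}\tau^kB_q(v,v)=\frac{(\xi^2+\beta^2)\,\partial_n^km_q(0)+\partial_n^k\rho_q(0)}{(2\beta)^{k+1}}.$$

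*Proof.* By (7), up to an error $O(\tau^{3/2}|q|\omega^2)$, the integrand of $B_q(v,v)$ is
$$\tau^2\big(\mu_q|\zeta|^2+(\lambda_q+\mu_q)|\zeta\cdot a|^2+\rho_q\big)|v|^2=\tau^2\big((\xi^2+\beta^2)m_q+\rho_q\big)|v|^2 .$$
On the support of $\omega$, Taylor's formula gives $q=\frac{d^k}{k!}\big(\partial_n^kq(0)+O(\tau^{-1/2})\big)$. The main term now has the stated limit by (9). The errors contribute at most $C\tau^{3/2}\int(\tau d)^k\omega^2dx$, which is $O(\tau^{-1/2})$ by the first bound in (9). $\square$

### Step 2. The weighted estimate

**Lemma 4.** *Fix $r>0$, and put $\psi=\max(d,|x|-r)$. For every sufficiently small fixed $\delta>0$, the weight $W=e^{\delta\tau\psi}$ satisfies*
$$\|W[v]\|\le C,\qquad \|W[U_c-v]\|\le C\tau^{-1/2}.$$

*Proof.* Take $\delta\le\min(1,\beta/2)$. For large $\tau$ we have $\psi=d$ on the support of $\omega$, so $\|W\omega\|\le C/\tau$ by (9). The first bound follows from (8).

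Put $w=U_c-v$ and $z=Ww$. Since $\psi$ is Lipschitz, $w$, $z$ and $Wz$ all belong to $H_0^1$. Almost everywhere,
$$\nabla(W^{\pm1}z)=W^{\pm1}\big(\nabla z\pm\delta\tau\,z\otimes\nabla\psi\big),\qquad|\nabla\psi|\le1. \tag{10}$$
The factors $W^{-1}$ and $W$ thus cancel in $B_c(w,Wz)=B_c(W^{-1}z,Wz)$, leaving
$$|B_c(w,Wz)-B_c(z,z)|\le C\delta\,\|[z]\|^2,$$
with $C$ independent of $\delta$. Take $\delta$ so small that $C\delta\le\kappa/2$. Using (4), then $B_c(U_c,Wz)=0$ and Green's formula, and finally (8), we get
$$\frac\kappa2\|[z]\|^2\le|B_c(w,Wz)|=\Big|\int_\Omega P_cv\cdot W\overline z\,dx\Big|\le C\tau^{3/2}\|W\omega\|\,\|z\|\le C\tau^{-1/2}\|[z]\| .$$
Hence $\|[z]\|\le C\tau^{-1/2}$. By (10), $W[w]\le2[z]$, which proves the second bound. $\square$

### Step 3. The data give the energy

**Lemma 5.** $M(\tau)=E(c)+O(\tau^2e^{-\tau T/2})$.

*Proof.* Let $u$ solve (2) with $F=\chi f$. Then $u-\chi v$ has zero initial and boundary values, and its source term is $\chi Lv-\rho\chi''v$. This has norm $O(\tau)$ by (7) and (9). Since $\chi$ vanishes near $T$, estimate (6) gives $\|u(T)\|+\|u_t(T)\|\le C\tau$.

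The function $\hat u=\hat\chi(\tau)^{-1}\int_0^Te^{-\tau t}u\,dt$ has trace $f$. Two integrations by parts in $t$ give
$$P_c\hat u=-\frac{e^{-\tau T}}{\hat\chi(\tau)}\,\rho\,\big(u_t(T)+\tau u(T)\big),\qquad\text{so}\qquad\|P_c\hat u\|\le C\tau^2e^{-\tau T/2}. \tag{11}$$
By Green's formula and (5),
$$M(\tau)=\int_{\partial\Omega}\sigma(\hat u)\nu\cdot\overline f\,dS=B_c(\hat u,U_c)-\int_\Omega P_c\hat u\cdot\overline{U_c}\,dx=E(c)-\int_\Omega P_c\hat u\cdot\overline{U_c}\,dx .$$
Lemma 4 gives $\|U_c\|\le C$, so (11) finishes the proof. $\square$

### Step 4. Conclusion

By Lemma 5, we may replace $M(\tau)$ by $E(c)$ in both limits of Theorem 2.

**(a)** By (5) and Lemma 4, $E(c)=B_c(v,v)+O(\tau^{-1})$. Lemma 3 with $k=0$ and $q=c$ gives
$$E(c)\longrightarrow\frac{(\xi^2+\beta^2)m+\rho}{2\beta}=m\beta,$$
because $m\xi^2+\rho=m\beta^2$ at $0$. Thus $Z_1^2=\mu\rho$, $Z_2^2=\mu^2+\mu\rho$ and $Z_3^2=(\lambda+2\mu)\rho$. This proves (a).

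**(b)** Put $q=c-\tilde c$. By (3), $q$ satisfies the hypothesis of Lemma 3, and $\partial_n^kq(0)=\partial_n^kc(0)$. Since $U_c$ and $U_{\tilde c}$ have the same trace, (5) gives
$$E(c)-E(\tilde c)=B_c(U_c,U_{\tilde c})-B_{\tilde c}(U_c,U_{\tilde c})=B_q(U_c,U_{\tilde c}). \tag{12}$$

Choose $r>0$ so that $|q|\le Cd^k$ for $|x|\le2r$, and let $\psi$ be as in Lemma 4. We have $\psi\ge d$ everywhere and $\psi\ge r$ for $|x|\ge2r$. Hence $|q|\le C\psi^k$ throughout $\Omega$.

Since $\tilde c(0)=c(0)$, Lemma 4 applies to both media with the same $v$ and a common $\delta$. Moreover,
$$\tau^k|q|\le C(\tau\psi)^k\le CW^2 .$$
Write $B_q(U_c,U_{\tilde c})-B_q(v,v)=B_q(U_c-v,U_{\tilde c})+B_q(v,U_{\tilde c}-v)$. The Cauchy–Schwarz inequality and Lemma 4 give
$$\tau^k\big|B_q(U_c,U_{\tilde c})-B_q(v,v)\big|\le C\|W[U_c-v]\|\,\|W[U_{\tilde c}]\|+C\|W[v]\|\,\|W[U_{\tilde c}-v]\|\le C\tau^{-1/2}.$$
Together with (12) and Lemma 3, this proves the formula for $D_j$. Written out, the three equations are
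$$D_1=\beta_1^2\,\partial_n^k\mu+\partial_n^k\rho,\qquad D_2=(\beta_1^2+2)\,\partial_n^k\mu+\partial_n^k\rho,\qquad D_3=\beta_3^2\,\partial_n^k(\lambda+2\mu)+\partial_n^k\rho .$$
Solving them gives the remaining formulas in (b). This completes the proof of Theorems 2 and 1. $\blacksquare$

## Appendix. Evaluating the reference energy

This optional section concerns only the known medium $\tilde c$. Using the standard boundary-layer recursion (compare [10]), we construct by finite algebra a function $v^*$ with
$$E(\tilde c)=B_{\tilde c}(v^*,v^*)+O(\tau^{-k-1}). \tag{13}$$
The explicit integral $B_{\tilde c}(v^*,v^*)$ may therefore replace $E(\tilde c)$ in Theorem 2(b).

Put $h=\tau^{-1/2}$ and use the variables $(y,s)$ of Step 1, keeping Cartesian components for vectors. Near $0$ the boundary is a graph $x_3=\gamma(x_1,x_2)$. There $f=e^{i\tau\xi x_1}\eta_h(y)a$, where $\eta_h(y)=\eta(y,\gamma(hy)/h)$ is supported in the unit disc and has all derivatives bounded uniformly in $h$.

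Conjugation by $e^{i\tau\xi x_1}$ turns $\tau^{-1}\nabla_x$ into $i\xi e_1+h(\nabla_y,0)+(\nabla d)\partial_s$. All coefficients are smooth functions of $(hy,h^2s)$. Taylor's formula therefore gives, on a fixed neighbourhood of $x=0$,
$$\tau^{-2}e^{-i\tau\xi x_1}P_{\tilde c}\,e^{i\tau\xi x_1}=A_0+hA_1+\dots+h^kA_k+h^{k+1}R_h .$$
These are differential operators in $(y,s)$ of order at most two. The $A_l$ have polynomial coefficients, and the coefficients of $R_h$ are polynomially bounded uniformly in $h$. With $\lambda,\mu,\rho$ evaluated at $0$,
$$A_0=(\rho-\mu\,X\cdot X)I-(\lambda+\mu)XX^{\mathsf T},\qquad X=(i\xi,0,\partial_s)^{\mathsf T}.$$

Let $b_1=\sqrt{\xi^2+\rho/\mu}$ and $b_2=\sqrt{\xi^2+\rho/(\lambda+2\mu)}$. Let $\mathcal F$ be the space of functions $Q_1(s)e^{-b_1s}+Q_2(s)e^{-b_2s}$ with vector polynomials $Q_1,Q_2$. For $G\in\mathcal F$, we solve $A_0V=G$, $V(0)=0$ in $\mathcal F$ as follows. The determinant of $A_0$ is the scalar operator
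$$\det A_0=\mu^2(\lambda+2\mu)(b_1^2-\partial_s^2)^2(b_2^2-\partial_s^2).$$
Solve $(\det A_0)H=G$ by undetermined coefficients and take $V=(\operatorname{adj}A_0)H$. Then remove $V(0)$ by subtracting a combination of the homogeneous solutions
$$(0,1,0)e^{-b_1s},\qquad(b_1,0,i\xi)e^{-b_1s},\qquad(i\xi,0,-b_2)e^{-b_2s}.$$
Their initial values form a basis of $\mathbb C^3$, because $b_1b_2>\xi^2$.

Start from $V_0=\eta_h(y)e^{-\beta s}a$, which satisfies $A_0V_0=0$, and solve successively
$$A_0V_l=-(A_1V_{l-1}+\dots+A_lV_0),\qquad V_l|_{s=0}=0,\qquad 1\le l\le k.$$
By induction, each $V_l$ is a finite sum of terms $y^\alpha\,\partial^{\alpha'}\eta_h(y)\,G(s)$, with $G\in\mathcal F$ independent of $h$. Set
$$v^*=\theta_0\,e^{i\tau\xi x_1}\sum_{l=0}^kh^lV_l,$$
where $\theta_0$ is a fixed cutoff, supported in the coordinate patch and equal to $1$ near $0$.

For large $\tau$, $v^*$ has trace $f$. Where $|y|\le1$ and $\theta_0\ne1$ we have $s\ge\tau/C$, so the errors from the cutoff are exponentially small. Since $dx\le C\tau^{-2}dy\,ds$, the recursion gives $\|P_{\tilde c}v^*\|\le C\tau h^{k+1}$. For $w=v^*-U_{\tilde c}$, inequality (4) now yields
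$$\kappa\|[w]\|^2\le B_{\tilde c}(w,w)=\int_\Omega P_{\tilde c}v^*\cdot\overline w\,dx\le Ch^{k+1}\|[w]\|.$$
Thus $B_{\tilde c}(w,w)=O(h^{2k+2})$, and (13) follows from (5). $\square$
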